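# Design-Based Inference for Spatial Experiments When Spillovers Do Not Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design-based methods for spatial experiments assume that spillovers vanish or decay with distance. In an equilibrium this can fail even when agents interact only with their neighbors. We show that the assumption can be replaced by a *local law of supply*, which we prove for competitive trade, surplus maximization and monotone games. A design that slightly raises the price of the outcome in some blocks of the map and lowers it in others then yields finite-sample confidence intervals for every bounded linear estimand. These include the effect of treating the whole map, net of all leakage, and the average marginalized effect at any distance. If aggregate supply has bounded elasticity, the intervals have length of order $N^{-1/(2D+2)}$ for $N$ nodes in dimension $D$. For the global effect this rate is minimax over all designs and estimators. Under surplus maximization, the global effect averaged over a range of prices has minimax rate $N^{-1/(D+2)}$ with no elasticity assumption, and no experiment that randomizes only the treatment can attain it.

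## 1 Introduction

Suppose that a government pays some villages to keep their forest standing, as in the experiment of Jayachandran et al. (2017), and must decide whether to extend the program everywhere. Timber buyers turned away by treated villages go to the next village. Prices rise there, which displaces other buyers farther afield. What the government needs to know is how much forest the program saves once all such leakage is counted.

Wang, Samii, Chang and Aronow (2020) approach this question without an outcome model. Their average marginalized effect (AME) traces the effect of one intervention node over distance. Their inference requires a hard limit on the range of interference, or sufficiently fast decay. Work on the effect of treating everyone also relies on decay. But the range of spillovers is a property of the equilibrium, and it is what the researcher set out to learn. A researcher may know that villages trade only with their neighbors and still not know how far a price change travels.

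This paper bases inference on the first kind of knowledge. Our assumption says that raising the price of the outcome within a region cannot lower the region's total outcome, except for an amount that the links across its border can account for. The assumption holds in standard equilibrium models under any selection among multiple equilibria. It allows the treatment of one node to change every outcome on the map.

We obtain three main results.

1. A *bracketing design* gives finite-sample confidence intervals for any bounded linear estimand, with no condition on the range of spillovers (Proposition 2).
2. With bounded aggregate elasticity, the minimax rate for the global effect in the plane is $N^{-1/6}$. The lower bound covers all designs and all estimators. Under Bernoulli assignment the error is at least of order $(\log N)^{-1/4}$ (Propositions 4 and 5).
3. Under surplus maximization, randomizing prices across blocks estimates a price-averaged global effect at the minimax rate, which in the plane is $N^{-1/4}$. Ordinary cluster randomization is polynomially worse (Proposition 6).

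Three lines of earlier work are closest. The first concerns global effects, which cannot be estimated consistently under arbitrary interference (Basse and Airoldi, 2018). Hudgens and Halloran (2008) assume groups that do not interfere with one another. Leung (2022) and Faridani and Niehaus (2022) assume that treatments beyond distance $r$ move any outcome by $O(r^{-\gamma})$. The latter allow every $\gamma>0$ and show that $N^{-1/(2+D/\gamma)}$ is the best rate for linear estimators. Our rates equal theirs at $\gamma=1/2$ and $\gamma=1$, yet they hold in models that violate their assumption for every $\gamma$. Viviano et al. (2023) choose clusters by trading cut edges against squared cluster sizes when spillovers are small and first-order. A criterion of that form reappears in Section 6.2.

The second line concerns equilibrium. Wager and Xu (2021) and Munro, Kuang and Wager (2021) add small price perturbations to experiments in mean-field markets, in order to estimate derivatives. We use perturbations to obtain inequalities, in a fixed heterogeneous population with arbitrarily many local markets. Bhattacharya and Sen (2025) study strong interactions within a Markov random field model of outcomes.

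The third line supplies our tools. Combining boundary-versus-volume estimates with monotonicity in a conjugate field is classical in statistical mechanics (Griffiths, 1964; Ruelle, 1969). Our lower bounds use Le Cam's method, which Kandiros, Harshaw and Sävje (2026) develop for network experiments.

Sections 2–4 give the setting, estimands and assumptions. Section 5 treats estimation and inference, and Section 6 gives extensions. Proofs of the propositions are in the appendix.

## 2 Setting

The map is tiled by polygons, which are the intervention nodes $\mathcal S=\{1,\dots,N\}$. Node $i$ receives a treatment $z_i\in\{0,1\}$. The treatment can be any program, and need not be a payment.

Node $i$ may also receive a *bonus* $h_i\in\mathbb R$ per unit of its outcome, such as a small sum per hectare of standing forest. A negative bonus can be implemented as a deduction from a fixed transfer. The status quo is $h=0$.

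The potential outcomes $Y_i(z,h)$ are fixed measurable functions of the full vectors $z\in\{0,1\}^N$ and $h\in\mathbb R^N$. We call the collection of these functions a *schedule*. A *design* is a distribution over $(z,h)$. The researcher draws once from it and observes $(z,h)$ and the $N$ outcomes.

Nodes are joined by known *link weights* $\kappa_{ij}=\kappa_{ji}\ge0$, which bound what is at stake in the direct interaction of $i$ and $j$. For disjoint sets of nodes, write
$$\kappa(A,A')=\sum_{i\in A,\ j\in A'}\kappa_{ij},\qquad \kappa(A)=\kappa(A,\mathcal S\setminus A).$$
For a partition $\mathcal P$ of the nodes into blocks, define
$$\Gamma=\Gamma(\mathcal P)=\frac1N\sum_{B\in\mathcal P}\kappa(B),\qquad V=V(\mathcal P)=\frac1{N^2}\sum_{B\in\mathcal P}|B|^2 .$$
Thus $\Gamma$ is the link weight per node that crosses block borders, and $1/V$ is the effective number of blocks.

## 3 Defining the effects

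Let $\nu$ be a known distribution with finite support on pairs $(Z,a)\in\{0,1\}^N\times[-1,1]^N$. Define
$$G(t)=\frac1N\,\mathrm E_\nu\sum_i a_iY_i(Z,ta),\qquad \theta=G(0).$$
The estimand is $\theta$. It involves only outcomes under zero bonus. Up to a known scale factor, it covers the following effects.

*The global effect.* Let $(Z,a)$ equal $(\mathbf 1,\mathbf 1)$ or $(\mathbf 0,-\mathbf 1)$ with equal probability. Then $2\theta=\tau$, where
$$\tau=\frac1N\sum_i\{Y_i(\mathbf 1,0)-Y_i(\mathbf 0,0)\}.$$
Replacing the treatment vectors $\mathbf 1$ and $\mathbf 0$ by draws from two assignment policies gives the contrast between those policies.

*The AME.* Write the circle average at distance $d$ from node $j$ as $\sum_i\omega_{ji}(d)Y_i$. Let $Z$ have independent Bernoulli$(p)$ entries, and put
$$a_i=\frac1{m_d}\sum_j\omega_{ji}(d)\Big(\frac{Z_j}{p}-\frac{1-Z_j}{1-p}\Big),\qquad m_d=\frac{\max_i\sum_j\omega_{ji}(d)}{\min(p,1-p)}.$$
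Then $m_d\theta$ is the expectation of the Horvitz–Thompson estimator of Wang et al. (2020). By their Proposition 1, it equals the AME at distance $d$.

## 4 Inferential assumptions

**C1 (Bounded outcomes).** $|Y_i(z,h)|\le 1/2$ for all $i$, $z$ and $h$.

**C2 (Local law of supply).** For every $A\subseteq\mathcal S$, and all $(z,h)$ and $(z',h')$ such that $z$ and $z'$ agree on $A$,
$$\sum_{i\in A}(h_i-h_i')\{Y_i(z,h)-Y_i(z',h')\}\ \ge\ -\kappa(A).$$

The constant in C1 is a choice of units. Taking $A=\mathcal S$ in C2 shows that $G$ is nondecreasing. C2 places no sign restriction on the effects of the treatment, direct or indirect.

Three families of models motivate C2. In each, we suppose that an equilibrium exists for every $(z,h)$. One is selected by an arbitrary rule, and $Y_i(z,h)$ is the value of $y_i$ in it.

**(a) Competitive trade** (compare Samuelson, 1952). Node $i$ chooses $y_i$ and vectors $q_{ij}$ of net sales to each partner $j$, from an arbitrary set that depends on $z_i$. Taking prices $\pi_{ij}=\pi_{ji}$ as given, it maximizes
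$$w_i(y_i,q_i,z_i)+h_iy_i+\sum_j\pi_{ij}\cdot q_{ij}.$$
Markets clear, so $q_{ij}=-q_{ji}$. The weight $\kappa_{ij}$ bounds $|(\pi_{ij}-\pi'_{ij})\cdot(q_{ij}-q'_{ij})|$ over pairs of equilibria. For one good, the range of prices times the range of shipments will do.

**(b) Surplus maximization.** Node $i$ has a state $s_i$ in an arbitrary set, and $y_i=y_i(s_i)\in[-1/2,1/2]$. The equilibrium maximizes
$$\sum_i\{w_i(s_i,z_i)+h_iy_i(s_i)\}+\sum_{i<j}w_{ij}(s_i,s_j),\qquad 0\le w_{ij}\le\kappa_{ij}/2. \tag{1}$$
No concavity is required. This includes the potential-maximizing equilibria of potential games with pairwise interactions (Monderer and Shapley, 1996).

**(c) Monotone games** (Rosen, 1965). The state $s_i$ lies in a convex Euclidean set, and $y_i=e_1\cdot s_i$ is its first coordinate. The marginal cost is $F_i(s)=f_i(s_i,z_i)+\sum_{j\ne i}f_{ij}(s_i,s_j)$. For each $z$, it satisfies $\sum_i\{F_i(s)-F_i(s')\}\cdot(s_i-s_i')\ge0$ for all $s,s'$. In equilibrium, $\{F_i(s)-h_ie_1\}\cdot(u-s_i)\ge0$ for all feasible $u$. The weight $\kappa_{ij}$ bounds $|\{f_{ij}(u,v)-f_{ij}(u,v')\}\cdot(u'-u)|$ over feasible states.

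**Proposition 1 (Sources of the local law).** *C2 holds in each of (a), (b) and (c).*

The next two assumptions control precision. The coverage of the bracketing interval does not depend on them.

**C3 (Bounded aggregate elasticity).** For some $\Lambda>0$, $|G(t)-G(0)|\le\Lambda|t|$ for all $t$.

For the global effect, C3 holds if the map-wide average outcome has slope at most $\Lambda$ in a map-wide price change, both with and without the program.

**C4 (Geography).** Node $i$ has a location $x_i\in\mathbb R^D$. Every half-open axis-parallel cube of side $R\ge1$ contains at most $n_0R^D$ nodes, and $\sum_j\kappa_{ij}\|x_i-x_j\|_1\le K$ for all $i$.

Our benchmark geography is the *lattice* $\{1,\dots,M\}^D$, with $\kappa_{ij}=1$ for nearest neighbors and $\kappa_{ij}=0$ otherwise. It satisfies C4.

These assumptions do not imply decay. Consider model (b) on the lattice with $s_i\in\{\pm1/2\}$. Let $w_{ij}=\frac12 I(s_i=s_j)$ for neighbors, $w_1=(2z_1-1)s_1$, and $w_i=0$ for $i\neq1$. At zero bonus, every state equals $z_1-1/2$. If $y_i=s_i$, then $\tau=1$, although treated and control clusters always have identical outcomes. This economy satisfies C1, C2 and C4.

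Suppose instead that $y_i=\pm s_i$ in a checkerboard pattern, with $M$ even. Tile the lattice with dominoes. Under a uniform bonus $t$, disagreement within a domino gains at most $|t|$ and costs $1/2$. The equilibrium is therefore unchanged for $|t|<1/2$, and C3 also holds for the global effect, with $\Lambda=1$. The treatment of node 1 still reverses every outcome.

## 5 Estimation and inference

Fix a partition $\mathcal P$ and $\varepsilon>0$. The *bracketing design* does the following independently in each block $B$.

1. Draw a full pair $(Z^B,a^B)$ from $\nu$, and an independent fair sign $S_B\in\{\pm1\}$.
2. Give each $i\in B$ the treatment $Z_i^B$ and the bonus $\varepsilon S_Ba^B_i$.

For the global effect, this is a cluster experiment with four arms: program or control, crossed with a price raised or lowered by $\varepsilon$.

Let $T_B=\sum_{i\in B}a_i^BY_i$, computed from the observed outcomes. For $\alpha\in(0,1)$, put $m=\sqrt{2V\log(2/\alpha)}$ and
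$$\underline\theta=\frac2N\sum_{B:\,S_B=-1}\Big(T_B-\frac{\kappa(B)}\varepsilon\Big)-m,\qquad 
\overline\theta=\frac2N\sum_{B:\,S_B=1}\Big(T_B+\frac{\kappa(B)}\varepsilon\Big)+m .$$
The bonus acts on the whole area of a block, while the rest of the map acts only through its border. In a large block, a small bonus therefore outweighs any outside influence. One set of blocks bounds $\theta$ from above and the other bounds it from below.

**Proposition 2 (Finite-sample inference).** *Under C1 and C2, for every $\nu$, $\mathcal P$ and $\varepsilon>0$,*
$$\Pr(\underline\theta\le\theta\le\overline\theta)\ge1-\alpha,$$
$$\mathrm E(\overline\theta-\underline\theta)_+\le G(2\varepsilon)-G(-2\varepsilon)+\frac{4\Gamma}{\varepsilon}+2m+\frac{\sqrt V}2 .$$

The proof uses C2 only for the chosen blocks and for bonuses of size at most $2\varepsilon$. The only outside input is an upper bound on each $\kappa(B)$. If the economy sits at a tipping point, as in the first example of Section 4, the interval remains valid but need not shrink.

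Under C3, bonuses need not be paid at all. The *plain block design* assigns treatments as above and sets $h=0$. Let $\widehat\theta=N^{-1}\sum_BT_B$. For the global effect, $2\widehat\theta$ is the usual Horvitz–Thompson estimator in a cluster-randomized trial.

**Proposition 3 (Experiments without bonuses).** *Under C1, C2 and the plain block design, for every $\varepsilon>0$,*
$$\mathrm E|\widehat\theta-\theta|\le G(\varepsilon)-G(-\varepsilon)+\Gamma/\varepsilon+\sqrt V/2 .$$
*If C3 also holds, then with probability at least $1-\alpha$,*
$$|\widehat\theta-\theta|\le2\sqrt{\Lambda\Gamma}+\sqrt{V\log(2/\alpha)/2}.$$

**Proposition 4 (Rate of convergence).** *Under C1–C4 there is a partition into cubes of side $N^{1/(D+1)}$ with the following property. With $\varepsilon=N^{-1/(2D+2)}$, both the expected length of the bracketing interval and the mean absolute error of the plain block design are at most $cN^{-1/(2D+2)}$. The constant $c$ depends only on $\Lambda$, $K$, $n_0$ and $\alpha$.*

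We next ask whether any other procedure does better. Given a class of schedules and a family of designs, we say that the *error is at least of order $r_N$* if, for some $c>0$, all large $N$ and every design in the family:

- every estimator has worst-case mean absolute error at least $cr_N$;
- every interval with coverage at least $3/4$ throughout the class has worst-case expected length at least $cr_N$.

Estimators and intervals may be nonlinear and randomized.

**Proposition 5 (Optimality).** *Consider the global effect on the lattice, and the class of schedules satisfying C1–C3 with a fixed $\Lambda$.*

*(i) Over all designs, with arbitrary bonuses, the error is at least of order $N^{-1/(2D+2)}$.*

*(ii) Over designs that pay the same bonus to every node, this bound holds even within family (b).*

*(iii) Over designs whose treatments are independent Bernoulli$(p)$, for a fixed $p\in(0,1)$, the error is at least of order $(\log N)^{-1/(2D)}$.*

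Propositions 4 and 5(i) determine the minimax rate up to constants, for both estimation and inference.

## 6 Extensions

### 6.1 A faster rate under surplus maximization

A program that runs for years will face a range of prices. For a fixed $\eta>0$, consider
$$\theta_\eta=\frac1{2\eta}\int_{-\eta}^{\eta}G(t)\,dt .$$
For the global effect, $2\theta_\eta$ is the average over $t\in[-\eta,\eta]$ of $N^{-1}\sum_i\{Y_i(\mathbf 1,t\mathbf 1)-Y_i(\mathbf 0,t\mathbf 1)\}$. We denote it by $\tau_\eta$. It equals $\tau$ when aggregate supply is affine over this range.

The *dithered design* is the bracketing design with $\varepsilon S_B$ replaced by independent variables $t_B$, uniform on $[-\eta,\eta]$. The estimator is again $\widehat\theta=N^{-1}\sum_BT_B$. Let $\Gamma_2=N^{-2}\sum_B\kappa(B)^2$.

**Proposition 6 (Price-averaged effects).** *Consider family (b), with no assumption on elasticity.*

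*(i) Under the dithered design,*
$$\mathrm E|\widehat\theta-\theta_\eta|\le\Gamma/\eta+\sqrt V+\Gamma_2^{1/4}/\sqrt\eta .$$
*On the lattice, blocks with sides of order $N^{1/(D+2)}$ make this $O(N^{-1/(D+2)})$.*

*(ii) On the lattice, over all designs with bonuses in $[-\eta,\eta]$, the error for $\tau_\eta$ is at least of order $N^{-1/(D+2)}$.*

*(iii) On the lattice, over designs that pay the same bonus to every node, the error for $\tau_\eta$ is at least of order $N^{-1/(2D+2)}$.*

The gain comes from the envelope theorem. A block's outcome is the derivative of maximal surplus with respect to its bonus. Averaging over the bonus turns this derivative into a difference of surpluses, which outside events can change only by the value of the border links.

### 6.2 General link structures

Geography matters because a map can be cut into small pieces by removing little link weight. This property is also necessary. For arbitrary link weights, define
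$$\Phi=\min_{\mathcal P}\{\Lambda\Gamma(\mathcal P)+V(\mathcal P)\}\in(0,1].$$

**Proposition 7 (Arbitrary links).** *Over schedules satisfying C1–C3, the minimax mean absolute error for $\tau$, among all designs and estimators, lies between $c\sqrt{\Phi/\log(4/\Phi)}$ and $c'\sqrt\Phi$ for universal constants $c,c'>0$.*

For fixed $\Lambda$, uniformly consistent estimation is therefore possible exactly when some partitions have $\Gamma\to0$ and $V\to0$.

### 6.3 Common price shocks

For the global effect, a common price shock can replace C3. Suppose that every node's price is shifted by a variable $u$ that is independent of the design and has density at most $1/w$. The target is the global effect at the realized price.

Given $u$, C1 and C2 still hold. Any nondecreasing $g$ with values in $[-1/2,1/2]$ satisfies $\int\{g(u+\varepsilon)-g(u-\varepsilon)\}\,du\le2\varepsilon$. Applying this to the two aggregate supply curves gives $\mathrm E_u\{G(\varepsilon)-G(-\varepsilon)\}\le2\varepsilon/w$. By Propositions 2 and 3, the rate in Proposition 4 then holds on average over $u$, with $1/w$ in place of $\Lambda$.

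## 7 Conclusion

The effect of scaling up a spatial program, net of leakage, can be learned from one experiment without assuming that spillovers fade. It suffices that direct interactions are local and that the outcome obeys a law of supply. Small randomized incentives then give valid intervals, and in surplus-maximizing economies they can improve the rate of convergence.

The approach has limits. It needs an outcome that responds to a price, and the intervals need a bound on cross-border link weights. C2 need not hold for irreversible cascades or for equilibria that are only locally optimal. The rates are slow, although the lower bounds show that they cannot be improved in the classes studied. We prove optimality only for global effects. Within family (b), the minimax rate for $\tau$ itself remains open when bonuses may vary over space.

## Appendix A: Analytical results

We use two standard inequalities (Boucheron, Lugosi and Massart, 2013, Theorem 2.8 and Corollary 3.2).

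- *Hoeffding.* If $X$ is a sum of independent variables confined to intervals of lengths $c_k$, then $\Pr(X-\mathrm EX\ge x)\le\exp(-2x^2/\sum c_k^2)$.
- *Efron–Stein.* If changing the $k$th of several independent inputs changes a function by at most $c_k$, its variance is at most $\sum c_k^2/4$.

We also use $\mathrm E(X-\mathrm EX)_+\le\mathrm{sd}(X)/2$, which has the following consequence. Suppose that $X_-\le X\le X_+$, that $\mathrm EX_+\le x+\delta$ and $\mathrm EX_-\ge x-\delta$, and that $\mathrm{sd}(X_\pm)\le v$. Then
$$\mathrm E|X-x|\le\delta+v. \tag{2}$$

### A.1 Proof of Proposition 1

Primes denote the equilibrium at $(z',h')$, and $\Delta$ denotes unprimed minus primed.

(a) For $i\in A$, the feasible set and $w_i$ are the same in both equilibria. Each choice is at least as profitable as the other at its own prices. Adding the two inequalities gives
$$\Delta h_i\Delta y_i+\sum_j\Delta\pi_{ij}\cdot\Delta q_{ij}\ge0.$$
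Sum over $i\in A$. Links within $A$ cancel because $q_{ij}=-q_{ji}$. The remaining links contribute at most $\kappa(A)$.

(b) At $(z,h)$, the state $s$ is at least as good as $(s'_A,s_{A^c})$. At $(z',h')$, the state $s'$ is at least as good as $(s_A,s'_{A^c})$. Add the two inequalities. All terms $w_i$ cancel, as do all links that do not cross the border of $A$. Each crossing link contributes at most $\kappa_{ij}/2$ to each inequality. Hence $\sum_{i\in A}\Delta h_i\Delta y_i\ge-\kappa(A)$.

(c) For $i\in A$, the function $F_i$ is the same under $z$ and $z'$. The two equilibrium conditions give $\Delta h_i\Delta y_i\ge\{F_i(s)-F_i(s')\}\cdot\Delta s_i$. Let $s''=(s'_A,s_{A^c})$. Monotonicity gives $\sum_{i\in A}\{F_i(s)-F_i(s'')\}\cdot\Delta s_i\ge0$. Also,
$$\sum_{i\in A}\{F_i(s'')-F_i(s')\}\cdot\Delta s_i=\sum_{i\in A,\,j\notin A}\{f_{ij}(s'_i,s_j)-f_{ij}(s_i',s_j')\}\cdot\Delta s_i\ge-\kappa(A).$$
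Adding these proves C2. ∎

### A.2 Results on the block designs

Define the counterfactual score
$$T_B(t)=\sum_{i\in B}a_i^BY_i(Z^B,ta^B).$$
This is the score that block $B$ would have if its own draw were applied to the entire map. It depends on that draw alone. Counterfactual scores are therefore independent across blocks, however strongly the observed scores are dependent. Moreover, $|T_B(t)|\le|B|/2$ and $\sum_B\mathrm E\,T_B(t)=NG(t)$.

**Lemma A.1.** *Suppose that block $B$ receives treatments $Z^B$ and bonuses $ta^B$. Whatever is assigned elsewhere, for every $\varepsilon>0$,*
$$T_B(t-\varepsilon)-\kappa(B)/\varepsilon\ \le\ T_B\ \le\ T_B(t+\varepsilon)+\kappa(B)/\varepsilon .$$

*Proof.* Apply C2 with $A=B$ to the realized assignment and $(Z^B,t'a^B)$. This gives $(t-t')\{T_B-T_B(t')\}\ge-\kappa(B)$. Take $t'=t\pm\varepsilon$. ∎

**Proof of Proposition 2.** By Lemma A.1 with $t=\varepsilon$,
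$$\overline\theta-m\ \ge\ \frac2N\sum_BI(S_B=1)\,T_B(0).$$
The right side has mean $\theta$. Its terms are independent and lie in intervals of lengths $2|B|/N$. Hence $\Pr(\overline\theta<\theta)\le\exp\{-m^2/(2V)\}=\alpha/2$. The argument for $\underline\theta$ is symmetric.

The other sides of the lemma give
$$\overline\theta-\underline\theta\le X+4\Gamma/\varepsilon+2m,\qquad X=\frac2N\sum_BS_B\,T_B(2\varepsilon S_B).$$
Here $\mathrm EX=G(2\varepsilon)-G(-2\varepsilon)\ge0$ and $\mathrm{Var}\,X\le V$. So the positive part of $X$ has mean at most $\mathrm EX+\sqrt V/2$. ∎

**Proof of Proposition 3.** Lemma A.1 with $t=0$ places $\widehat\theta$ between
$$X_\pm=\frac1N\sum_BT_B(\pm\varepsilon)\pm\frac\Gamma\varepsilon .$$
These have means $G(\pm\varepsilon)\pm\Gamma/\varepsilon$ and variances at most $V/4$. Since $G$ is nondecreasing, (2) gives the first claim.

Under C3, take $\varepsilon=\sqrt{\Gamma/\Lambda}$, or let $\varepsilon\downarrow0$ if $\Gamma=0$. The means of $X_\pm$ are then within $2\sqrt{\Lambda\Gamma}$ of $\theta$. Hoeffding's inequality gives the second claim. ∎

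**Proof of Proposition 4.** Shift a grid of cubes of side $R$ uniformly at random. It separates $i$ and $j$ with probability at most $\|x_i-x_j\|_1/R$. Some shift therefore has $\Gamma\le K/R$, and every shift has $V\le n_0R^D/N$. For $R=N^{1/(D+1)}=\varepsilon^{-2}$, these bounds read $\Gamma\le K\varepsilon^2$ and $V\le n_0\varepsilon^2$. Substitute them and C3 into Propositions 2 and 3. ∎

### A.3 Lower bounds

Call a partition *$\lambda$-cohesive* if
$$\lambda\,\kappa(A,B\setminus A)\ge|A|\,|B\setminus A|\quad\text{for every block }B\text{ and every }A\subseteq B.$$
Let $[x]$ denote the projection of $x$ onto $[-1/2,1/2]$. Let $\bar z_B$ denote the mean of $z$ over $B$.

**Lemma A.2 (Lattice blocks).** *For each integer $1\le R\le M$, the lattice has a $(2R)^{D+1}$-cohesive partition $\mathcal P_R$ with $R^D\le|B|\le(2R)^D$ and $\kappa(B)\le2D|B|/R$.*

*Proof.* Cut each axis into intervals with lengths in $[R,2R)$, and take products. The bounds on $|B|$ and $\kappa(B)$ follow.

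For cohesion we use the standard canonical-path argument. Join each ordered pair in $B$ by the path that corrects coordinates $1,\dots,D$ in turn. An oriented edge along a side of length $\ell$ lies on at most $(\ell^2/4)(|B|/\ell)\le(2R)^{D+1}$ paths. Each of the $|A||B\setminus A|$ paths from $A$ to $B\setminus A$ uses an edge that leaves $A$. ∎

**Lemma A.3 (Admissible spillovers).** *Let a partition be $\lambda$-cohesive, and let $\psi$ be 1-Lipschitz. Let $\ell_B>0$ and $\beta_B^2\le4\ell_B|B|/\lambda$. For any constants $b_B$, the schedule*
$$Y_i(z,h)=[\,b_B+\beta_B\psi(\bar z_B)+\ell_Bh_i\,],\qquad i\in B, \tag{3}$$
*satisfies C1 and C2. For the global effect, it satisfies C3 with $\Lambda=N^{-1}\sum_B|B|\ell_B$.*

*Proof.* Only C2 needs an argument. If $z$ and $z'$ agree on $A$, then $|\Delta\psi|\le|B\setminus A|/|B|$ in block $B$. The projection is nondecreasing and 1-Lipschitz, so $\Delta Y_i=\gamma_i(\ell_B\Delta h_i+\beta_B\Delta\psi)$ for some $\gamma_i\in[0,1]$. Completing the square gives
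$$\Delta h_i\Delta Y_i\ge-\frac{\beta_B^2(\Delta\psi)^2}{4\ell_B}\ge-\frac{|B\setminus A|}{\lambda}.$$
By cohesion, the sum over $i\in A\cap B$ is at least $-\kappa(A\cap B,B\setminus A)$. Now sum over blocks. ∎

The next lemma produces such outcomes within family (b). For a given partition, define the *coordination economy* as follows. States are $s_i=y_i\in[-1/2,1/2]$. For $i\in B$,
$$w_i=-(y_i-b_B-\beta_Bz_i)^2/(2\ell_B).$$
Within blocks $w_{ij}=\frac12\kappa_{ij}I(y_i=y_j)$, and across blocks $w_{ij}=0$. The surplus is upper semicontinuous on a compact set, so maximizers exist.

**Lemma A.4 (Rigid blocks).** *Let the partition be $\lambda$-cohesive. Suppose that the numbers $c_i=b_B+\beta_Bz_i+\ell_Bh_i$, for $i\in B$, lie in an interval of length $w$, where $w^2\le\ell_B|B|/(2\lambda)$. Then $y_i\equiv[\bar c_B]$ maximizes the surplus of the coordination economy on $B$.*

*Proof.* Maximizing (1) on $B$ amounts to minimizing
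$$H(y)=\frac1{2\ell_B}\sum_i(y_i-c_i)^2+\frac12J(y),\qquad J(y)=\sum_{i<j}\kappa_{ij}I(y_i\ne y_j),$$
with indices in $B$. Projecting each $y_i$ onto the interval from $[\min c]$ to $[\max c]$ increases neither term. We may thus assume $|y_i-y_j|\le w$.

Apply cohesion to each level set of $y$ and sum. This shows that at most $\lambda J(y)$ unordered pairs have $y_i\ne y_j$. Consequently,
$$\sum_i(y_i-\bar y)(c_i-\bar c)=\frac1{|B|}\sum_{i<j}(y_i-y_j)(c_i-c_j)\le\frac{w^2\lambda J(y)}{|B|}\le\frac{\ell_BJ(y)}2 .$$
Expanding the square now gives
$$H(y)-H(\bar y\mathbf 1)\ge-\frac1{\ell_B}\sum_i(y_i-\bar y)(c_i-\bar c)+\frac12J(y)\ge0.$$
Among constant vectors, $[\bar c_B]$ is optimal. ∎

We select this maximizer whenever the lemma applies.

**Lemma A.5 (Testing).** *(i) Suppose that the estimand equals $0$ under one prior on schedules and $\delta>0$ under another. Suppose that the two laws of the data are within total variation distance $1/4$. Then every estimator, and every interval with coverage at least $3/4$, has worst-case mean absolute error or expected length at least $\delta/4$.*

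*(ii) Let the $b_B$ be independent with density $f(x)=4\cos^2(2\pi x)$ on $[-1/4,1/4]$. If $\sum_Bv_B^2\le c_0^2$, where $c_0=1/(8\pi)$, then the laws of $b$ and $b+v$ are within total variation distance $1/4$.*

*Proof.* (i) For an estimator $X$, we have $|X|+|X-\delta|\ge\delta$. Integrating against the minimum of the two laws shows that the two Bayes risks sum to at least $3\delta/4$. Under the first prior, the interval contains $0$ with probability at least $3/4$ and contains $\delta$ with probability at least $1/2$. It therefore contains both with probability at least $1/4$.

(ii) The function $\sqrt f$ is absolutely continuous on $\mathbb R$, and $\|(\sqrt f)'\|_2^2=4\pi^2$. Hence $\|\sqrt{f(\cdot-v_B)}-\sqrt f\|_2^2\le4\pi^2v_B^2$. Squared Hellinger distances of this form are subadditive over products, and their square root bounds total variation. The distance is therefore at most $2\pi c_0=1/4$. ∎

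**Lemma A.6 (General lower bound).** *Let $\mathcal Q$ be $\lambda$-cohesive, and let $r\ge\max\{1,\lambda/(\Lambda N)\}$. Over schedules satisfying C1–C3 and all designs, the conclusion of Lemma A.5(i) holds for $\tau$ with*
$$\delta=c_0\sqrt{V(\mathcal Q)/r}.$$
*For designs that pay the same bonus to every node, it holds within family (b).*

*Proof.* Write $V=V(\mathcal Q)$, and set
$$\ell_B=\frac{\Lambda|B|}{NV},\qquad \beta_B=\frac{c_0|B|}{N\sqrt{Vr}} .$$
Direct substitution gives
$$\frac1N\sum_B|B|\ell_B=\Lambda,\qquad \sum_B\beta_B^2=\frac{c_0^2}r\le c_0^2,\qquad \beta_B^2\le\frac{c_0^2\ell_B|B|}\lambda .$$

Draw $b$ as in Lemma A.5(ii). The alternative prior uses (3) with $\psi(x)=x$. The null prior replaces every $\beta_B$ by $0$. By Lemma A.3, all these schedules satisfy C1–C3. No projection occurs at $h=0$, so $\tau=0$ under the null and $\tau=N^{-1}\sum_B|B|\beta_B=\delta$ under the alternative.

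Condition on $(z,h)$, which is independent of $b$. The outcomes under the alternative are the outcomes under the null with $b_B$ replaced by $b_B+\beta_B\bar z_B$. Both parts of Lemma A.5 now apply.

For the last claim, use coordination economies with the same parameters. They satisfy C2 by Proposition 1. For a uniform bonus, Lemma A.4 applies with $w=\beta_B$, so their outcomes agree with (3). The data, the estimand and C3 involve only uniform bonuses, so the argument is unchanged. ∎

**Proof of Proposition 5.** For (i) and (ii), apply Lemma A.6 to $\mathcal P_R$ with $R=\lceil N^{1/(D+1)}\rceil$. Then $\lambda\le4^{D+1}N$, so we may take $r=\max(1,4^{D+1}/\Lambda)$. Also $V\ge R^D/N\ge N^{-1/(D+1)}$.

For (iii), use $\mathcal P_R$ with $R=\lceil\{2\log(4N)/(1-p)^2\}^{1/D}\rceil$, which is at most $M$ for large $N$. Put $q=(1+p)/2$. In (3), take
$$b_B=0,\qquad \ell_B=\Lambda,\qquad \psi(x)=(x-q)_+,\qquad \beta_B=\beta=\min\{1/2,(\Lambda R^D/\lambda)^{1/2}\}.$$
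Compare this schedule with the one that has $\beta=0$. Their global effects differ by $\beta(1-q)$, which is of order $R^{-1/2}$.

The two schedules give identical data unless some block has $\bar z_B>q$. By Hoeffding's inequality, this has probability at most $N\exp\{-R^D(1-p)^2/2\}\le1/4$. Apply Lemma A.5(i). ∎

### A.4 Proof of Proposition 6

**Part (i).** Let $F(z,h)$ be the maximum of (1). For a set $A$, let $F_A(z,h)$ be the supremum of the sum of the terms in (1) that involve only nodes in $A$. It depends only on the assignment within $A$. Put $Q=F-\sum_BF_B$.

Each omitted link lies in $[0,\kappa_{ij}/2]$, so
$$0\le Q\le N\Gamma/4,\qquad 0\le F-F_B-F_{B^c}\le\kappa(B)/2. \tag{4}$$
The difference $Q-(F-F_B-F_{B^c})$ does not depend on the assignment within $B$. Changing that assignment therefore changes $Q$ by at most $\kappa(B)/2$.

Write $F^u$, $F_B^u$ and $Q^u$ for the values at the realized assignment when every $t_B$ is replaced by $t_B+u$. The realized state remains feasible when bonuses change, so $F^u\ge F^0+uN\widehat\theta$. For $\sigma>0$, this gives
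$$X_-:=\frac{F^0-F^{-\sigma}}{N\sigma}\ \le\ \widehat\theta\ \le\ \frac{F^\sigma-F^0}{N\sigma}=:X_+ .$$
Decompose $X_+=X_1+X_2$, where
$$X_1=\frac{1}{N\sigma}\sum_B(F_B^\sigma-F_B^0),\qquad X_2=\frac{Q^\sigma-Q^0}{N\sigma}.$$

*Mean of $X_1$.* Let $\Psi(t)=N^{-1}\mathrm E_\nu F(Z,ta)$ and $\phi(t)=N^{-1}\sum_B\mathrm E_\nu F_B(Z,ta)$. The same feasibility argument shows that $G(t)$ is a subgradient of $\Psi$ at $t$. Hence $\Psi$ is an antiderivative of $G$. By (4), $0\le\Psi-\phi\le\Gamma/4$. Since $|G|\le1/2$, for $u\ge0$ we have
$$\phi(u+\eta)-\phi(u-\eta)\le\int_{u-\eta}^{u+\eta}G+\frac\Gamma4\le2\eta\theta_\eta+u+\frac\Gamma4 .$$
It follows that
$$\mathrm EX_1=\int_{-\eta}^\eta\frac{\phi(t+\sigma)-\phi(t)}{2\eta\sigma}\,dt=\int_0^\sigma\frac{\phi(u+\eta)-\phi(u-\eta)}{2\eta\sigma}\,du\le\theta_\eta+\frac\sigma{4\eta}+\frac\Gamma{8\eta}.$$

*Mean of $X_2$.* The laws of $t_B$ and $t_B+\sigma$ are within total variation distance $\sigma/(2\eta)$. Shift one block at a time. The step for $B$ changes $\mathrm EQ$ by at most $\{\kappa(B)/2\}\{\sigma/(2\eta)\}$. Thus $\mathrm EX_2\le\Gamma/(4\eta)$.

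*Standard deviations.* The terms of $X_1$ are independent and are bounded in absolute value by $|B|/(2N)$. So $\mathrm{sd}(X_1)\le\sqrt V/2$. The Efron–Stein inequality, with the block draws as inputs, gives $\mathrm{sd}(Q^u)\le N\sqrt{\Gamma_2}/4$ for every $u$. So $\mathrm{sd}(X_2)\le\sqrt{\Gamma_2}/(2\sigma)$.

The same steps give the corresponding lower bound on $\mathrm EX_-$ and the same bound on its standard deviation. By (2),
$$\mathrm E|\widehat\theta-\theta_\eta|\le\frac{3\Gamma}{8\eta}+\frac\sigma{4\eta}+\frac{\sqrt V}2+\frac{\sqrt{\Gamma_2}}{2\sigma}.$$
Taking the infimum over $\sigma$ proves the stated bound.

For $\mathcal P_R$, Lemma A.2 gives $\Gamma\le2D/R$ and $V\le(2R)^D/N$. It also gives
$$\Gamma_2^{1/4}\le(2D/R)^{1/2}V^{1/4}\le D/R+\sqrt V/2.$$
Take $R=\lceil N^{1/(D+2)}\rceil$.

**Part (ii).** Use $\mathcal P_R$ with this same $R$, and set
$$\beta=\min\Big\{\frac{R^D}{18\eta\lambda},\ c_0\sqrt{\frac{R^D}N}\Big\},\qquad \lambda=(2R)^{D+1}.$$
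Then $\beta$ is of order $N^{-1/(D+2)}$. Take coordination economies with $\ell_B=\beta/\eta$ and with $b$ drawn as in Lemma A.5(ii). Let $\beta_B=\beta$ under the alternative and $\beta_B=0$ under the null.

If all $|h_i|\le\eta$, the numbers $c_i$ in a block lie in an interval of length $3\beta$. Our choice of $\beta$ ensures $9\beta^2\le\ell_B|B|/(2\lambda)$. Lemma A.4 therefore gives
$$Y_i(z,h)=b_B+\beta_B\bar z_B+(\beta/\eta)\bar h_B .$$
No projection occurs, because $1/4+2\beta<1/2$. Thus $\tau_\eta$ equals $0$ under the null and $\beta$ under the alternative. There are at most $N/R^D$ blocks, so $\sum_B\beta^2\le c_0^2$. Lemma A.5 applies, conditionally on $(z,h)$ as before.

**Part (iii).** Use the coordination economies from the proof of Proposition 5(ii), with $\Lambda=2^{-D}/(8\eta)$. On $\mathcal P_R$ we have $\ell_B\le2^D\Lambda$, and $\beta_B\le c_0<1/8$. No projection occurs under a uniform bonus with $|t|\le\eta$. Hence $\tau_\eta=\tau$ in all these economies, and the same lower bound holds. ∎

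### A.5 Proof of Proposition 7

For the upper bound, apply Proposition 3 to a minimizing partition with $\varepsilon=\sqrt\Phi/\Lambda$. This gives $\mathrm E|\widehat\theta-\theta|\le\frac72\sqrt\Phi$.

For the lower bound, let $r\ge1$ and let $\mathcal Q_r$ attain
$$\Phi(r)=\min_{\mathcal P}\{r\Lambda\Gamma(\mathcal P)+V(\mathcal P)\}.$$
Splitting a block $B$ into $A$ and $B\setminus A$ raises $\Gamma$ by $2\kappa(A,B\setminus A)/N$. It lowers $V$ by $2|A||B\setminus A|/N^2$. By optimality, $\mathcal Q_r$ is therefore $r\Lambda N$-cohesive. Lemma A.6 bounds the minimax error below by $c_0\sqrt\rho/4$, where $\rho=\sup_{r\ge1}V(\mathcal Q_r)/r$.

Evaluating the objective for $r$ at $\mathcal Q_{2r}$ gives
$$\frac{\Phi(r)}r\le\Lambda\Gamma(\mathcal Q_{2r})+\frac{V(\mathcal Q_{2r})}r=\frac{\Phi(2r)}{2r}+\frac{V(\mathcal Q_{2r})}{2r}\le\frac{\Phi(2r)}{2r}+\rho .$$
The partition with one block shows that $\Phi(r)\le1$. Iterating $k$ times from $r=1$ gives $\Phi\le2^{-k}+k\rho$. With $k=\lceil\log_2(2/\Phi)\rceil$, we obtain $\rho\ge\Phi/\{2\log_2(4/\Phi)\}$. ∎
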